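\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\title{The Shannon capacity is continuous at the pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuity of the Shannon capacity of the fraction graph $E_{p/q}$ as a function of $p/q$. Continuity from the right is known, while continuity from the left at a rational point was known only at the integers $m\ge3$. We prove that the capacity is continuous at $5/2$, that is, $\Theta(E_{p/q})\to\sqrt5$ as $p/q\to5/2$. This is the only non-integer point at which the value of the capacity is known. At every other rational point we show that the lower bounds given by a class of cyclic packings persist under passing to the limit from the left. The continuity problem itself remains open at these other non-integer points.
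\end{abstract}

\section{Introduction}

\subsection{The Shannon capacity of fraction graphs}

Let $G$ and $H$ be finite graphs. Their strong product $G\boxtimes H$ is the graph on $V(G)\times V(H)$ in which two distinct pairs are adjacent if in each coordinate they are equal or adjacent. Writing $\alpha$ for the independence number, the \emph{Shannon capacity} of $G$ is
\[
\Theta(G)=\sup_{n\ge1}\alpha(G^{\boxtimes n})^{1/n}.
\]
It was introduced in 1956 by Shannon \cite{Shannon} in order to measure how much information a noisy channel can carry without error. The first graph that he could not handle was the pentagon $C_5$, and it took until 1979 for Lov\'asz \cite{Lovasz} to prove that
\begin{equation}\label{eq:lovasz}
\Theta(C_5)=\sqrt5 .
\end{equation}

The capacity of every longer odd cycle is still unknown. Lower bounds go back to \cite{BMRRST,Hales} and continue to be improved, see \cite{Bohman,PS} and the recent papers \cite{BPZ,IRCR}. For the complements of the odd cycles we refer to \cite{BH,Zhu}.

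All these graphs belong to a single family. For integers $p\ge2q\ge2$, the \emph{fraction graph} $E_{p/q}$ has vertex set $\ZZ/p\ZZ$, and two distinct vertices are adjacent if their cyclic distance is less than $q$. Thus $E_{m/1}$ consists of $m$ isolated vertices, $E_{p/2}$ is the cycle $C_p$, and $E_{(2q+1)/q}$ is isomorphic to the complement of $C_{2q+1}$. As we recall in Section \ref{sec:equiv}, independent sets in the powers of $E_{p/q}$ correspond to packings of the torus by cubes of side length $q/p$. Consequently there is a non-decreasing function $\theta:[2,\infty)\to\RR$ such that
\[
\theta(p/q)=\Theta(E_{p/q}).
\]
Clearly $\theta(m)=m$ for every integer $m\geq 2$, and $\theta(5/2)=\sqrt5$ by \eqref{eq:lovasz}. To the best of our knowledge, no other value of $\theta$ has been determined.

\subsection{The continuity problem}

The best lower bounds for small odd cycles have often been found by first constructing a packing for a nearby fraction \cite{dBBZ,PS}. This leads to the following question, studied by Polak and Schrijver (see \cite{Polak}) and by de Boer, Buys and Zuiddam \cite{dBBZ}.

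\begin{problem*}
Is $\theta$ continuous on $(2,\infty)$?
\end{problem*}

It is shown in \cite{dBBZ} that $\theta$ is continuous from the right and has no jumps at irrational points. What remains is to compare $\theta(a)$, for rational $a$, with
\[
\theta(a^-)=\lim_{b\uparrow a}\theta(b).
\]
Geometrically, $\theta(a)$ measures packings by cubes of side length $1/a$ that are allowed to touch, whereas $\theta(a^-)$ measures packings by the same cubes in which touching is forbidden. The distinction can matter a great deal. For example, $2^n$ cubes of side length $1/2$ tile the $n$-dimensional torus, and yet any two closed cubes of this size intersect.

Polak and Schrijver \cite{Polak} proved that $\theta(m^-)=m$ for every integer $m\ge3$. The non-integer rational points were left open in \cite{dBBZ}, and we are not aware of any such point at which the answer was known.

\subsection{Open and closed cubes}

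Our approach comes from the corresponding covering problem. The torus $\TT^n=\RR^n/\ZZ^n$ is covered by $m^n$ closed cubes of side length $1/m$. In their work on the illumination of the polydisc, Rotem, Schejter and Slomka \cite{RSS} showed that the least number of \emph{open} cubes that cover it is $m^n+\dots+m+1$. So removing the boundary costs a bounded factor in total, and not a bounded factor in each coordinate.

Their cubes are based at points of the form $(u,mu,\dots,m^{n-1}u)$. Each coordinate is thereby tied to the next one, and the covering property is proved by following an arc of the circle from one coordinate to the next. In this way a single surplus serves all coordinates. The packings of Polak and Schrijver \cite{Polak} consist of points of the same form, with a different denominator.

Both constructions start from a tiling, and so they apply only to an integer $m$. We keep the idea of passing a point of a circle along the coordinates, but we do not require this point to be one of the coordinates. It becomes an auxiliary quantity, which decides how each cube is displaced by a tiny amount. This allows us to start from packings that are far from being tilings.

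\subsection{Main results}

\subsubsection{Continuity at the pentagon}

Our main result settles the continuity problem at the point $5/2$.

\begin{theorem}\label{thm:pentagon}
The function $\theta$ is continuous at $5/2$. More precisely, if $k\ge1$ and $p/q\ge\frac52-\frac1{16\cdot25^k}$, then
\[
\alpha\big(E_{p/q}^{\boxtimes2k}\big)\ge\frac{5^k}{2}.
\]
In particular, there is an absolute constant $C$ such that for all $0<\epsilon\le\frac1{400}$,
\[
\sqrt5-\frac{C}{\log(1/\epsilon)}\le\theta\Big(\frac52-\epsilon\Big)\le\sqrt5 .
\]
\end{theorem}

By \eqref{eq:lovasz} we have $\alpha(C_5^{\boxtimes2k})=5^k$. Hence forbidding the cubes to touch costs at most a factor of $2$, in every even dimension. Together with \cite{dBBZ,Polak}, Theorem \ref{thm:pentagon} shows that $\theta$ is continuous at every point of $(2,\infty)$ where its value is known.

\subsubsection{Cyclic packings}

At the other points we cannot start from an optimal packing, since none is known. We can, however, treat packings of the form $\{t(v_1,\dots,v_n)\}$, which are a standard source of lower bounds.

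\begin{theorem}\label{thm:cyclic}
Let $a>2$, and let $v_1,\dots,v_n$ be integers coprime to $N\geq 2$. Suppose that for every integer $t$ not divisible by $N$, at least one of the numbers $tv_i/N$ is at distance at least $1/a$ from $\ZZ$. Then $\theta(a^-)\ge N^{1/n}$.
\end{theorem}

The classical two-dimensional construction does not always satisfy the coprimality assumption, but it can be handled as well.

\begin{theorem}\label{thm:planar}
For every $a>2$ we have $\theta(a^-)\ge\sqrt{\lfloor a\lfloor a\rfloor\rfloor}$.
\end{theorem}

\subsubsection{Products with an arbitrary graph}

If the contacts have to be removed in only one factor, then no assumption on the packing is needed.

\begin{theorem}\label{thm:product}
Let $a>2$ be rational and let $H$ be a finite graph. Then, as $b$ increases to $a$ through rational values,
\[
\lim_{b\uparrow a}\Theta(E_b\boxtimes H)\ge\alpha(E_a\boxtimes H).
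\]
\end{theorem}

This gives an exact limit at every rational point. We write $\overline G$ for the complement of $G$.

\begin{corollary}\label{cor:complement}
Let $p/q>2$ be in lowest terms. Then
\[
\lim_{b\uparrow p/q}\Theta\big(E_b\boxtimes\overline{E_{p/q}}\big)=\Theta\big(E_{p/q}\boxtimes\overline{E_{p/q}}\big)=p .
\]
\end{corollary}

In Section \ref{sec:torus} we restate the problem in terms of the torus. Section \ref{sec:contacts} contains the construction, and the theorems are deduced from it in Section \ref{sec:proofs}. In Section \ref{sec:open} we explain what is left open.

\section{Packings of the torus}\label{sec:torus}

\subsection{An equivalent formulation}\label{sec:equiv}

For $x\in\TT=\RR/\ZZ$ let $\|x\|$ be the distance from $x$ to $0$, and for $x\in\TT^n$ let $\|x\|=\max_i\|x_i\|$. For $x,y\in\TT$ we denote by $d(x,y)\in[0,1)$ the representative of $y-x$. The fractional part of a real number $w$ is denoted by $\{w\}$. Note that it is also well defined for $w\in\RR/2\ZZ$.

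\begin{definition}
Let $a\ge2$ and let $H$ be a finite graph. A finite set $S\subseteq\TT^n\times V(H)$ is an \emph{$a$-packing} if
\[
\|x-x'\|\ge\frac1a
\]
for all distinct $(x,g),(x',g')\in S$ such that $g$ and $g'$ are equal or adjacent. Such a pair for which equality holds is called a \emph{contact}. We denote by $P(a,n,H)$ the maximal size of an $a$-packing.
\end{definition}

When $H$ has a single vertex we omit it from the notation, and we define
\[
\theta(a)=\sup_{n\ge1}P(a,n)^{1/n}.
\]
Clearly $P(a,n,H)$ and $\theta(a)$ are non-decreasing in $a$. The next fact, which is standard, shows that $\theta(p/q)=\Theta(E_{p/q})$.

\begin{fact}\label{fact:equiv}
For $p\ge2q\ge2$ we have $\alpha(E_{p/q}^{\boxtimes n}\boxtimes H)=P(p/q,n,H)$.
\end{fact}

\begin{proof}
The map $x\mapsto x/p$, applied to each of the first $n$ coordinates, turns an independent set into a $p/q$-packing. Conversely, if $x,y\in\TT$ satisfy $\|x-y\|\ge q/p$, then they have representatives with $q\le py-px\le p-q$, and hence $q\le\lfloor py\rfloor-\lfloor px\rfloor\le p-q$. Therefore $x\mapsto\lfloor px\rfloor \bmod p$ turns a $p/q$-packing into an independent set of the same size.
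\end{proof}

\subsection{Continuity from the right}

Continuity from the right was proved in \cite{dBBZ}. We include a short argument for the case that we need.

\begin{lemma}\label{lem:right}
Let $a=p/q\ge2$ and $b>a$, and suppose that $\eta=\frac1a-\frac1b$ satisfies $p\eta<1$. Then $(1-p\eta)\,\theta(b)\le\theta(a)$.
\end{lemma}

\begin{proof}
The set $U=\{x\in\TT:\{px\}<1-p\eta\}$ has measure $1-p\eta$. If $x,y\in U$ and $\|x-y\|\ge1/b$, then for suitable representatives
\[
q-p\eta\le py-px\le p-q+p\eta .
\]
The integer $\lfloor py\rfloor-\lfloor px\rfloor$ differs from $py-px$ by less than $1-p\eta$, so it lies in $[q,p-q]$. Thus rounding maps every $b$-packing contained in $U^n$ to an independent set of the same size in $E_{p/q}^{\boxtimes n}$. By averaging, every $b$-packing $S\subseteq\TT^n$ has a translate with at least $(1-p\eta)^n|S|$ points in $U^n$. It follows that $P(a,n)\ge(1-p\eta)^nP(b,n)$ for all $n$.
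\end{proof}

\section{Removing the contacts}\label{sec:contacts}

Given an $a$-packing $S$, we would like to discard few points of $S^k$ and displace the others so that no contact remains. The difficulty is that contacts may form a closed chain which winds around the torus. No small displacement can widen all the contacts of such a chain, so one of its points has to be discarded. Doing this separately in each of the $k$ factors loses a factor that is exponential in $k$. We will arrange for a single deletion to serve all the factors at once.

\subsection{Heights on words}

We begin with the combinatorial part of the construction. Throughout this subsection $S$ is a finite set with a binary relation $\to$. We assume that we are given numbers $0<\rho_0\le\rho<\frac12$ and a map $\kappa:S\to\TT$ such that
\begin{equation}\label{eq:circular}
s\to t\quad\Longrightarrow\quad\rho_0\le d(\kappa(s),\kappa(t))\le\rho .
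\end{equation}
In particular, at most one of $s=t$, $s\to t$ and $t\to s$ can hold. We say that two words $u,v\in S^k$ are \emph{linked} if for every $j$ one of $u_j=v_j$, $u_j\to v_j$ and $v_j\to u_j$ holds. We also set
\[
\lambda=1-2\rho,\qquad\gamma=\min\{2\rho_0,\lambda\}.
\]

\begin{proposition}\label{prop:heights}
Let $k\ge1$ and $\beta=\gamma\lambda^{k-1}$. There exist a set $A\subseteq S^k$ with $|A|\ge\frac12|S|^k$ and functions $h_1,\dots,h_k:A\to(-1,1)$ with the following property. For any two distinct linked words $u,v\in A$ there is an index $j$ such that, possibly after interchanging $u$ and $v$,
\begin{equation}\label{eq:goal}
u_j\to v_j\qquad\text{and}\qquad h_j(v)-h_j(u)\ge\frac{\beta^2}{2}.
\end{equation}
\end{proposition}

To each word $u\in S^k$ we attach points $w_0(u),\dots,w_k(u)$ of the circle $\RR/2\ZZ$, defined by $w_0(u)=0$ and
\begin{equation}\label{eq:recursion}
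w_j(u)=w_{j-1}(u)+2\kappa(u_j)-2\rho\,\{w_{j-1}(u)\}.
\end{equation}
This makes sense because $2\kappa(u_j)$ is well defined modulo $2$. The point $w_j(u)$ depends only on $u_1,\dots,u_j$.

The main term of the height $h_j$ will be $-\{w_{j-1}\}$. The next lemma says that if $v$ is ahead of $u$ on the circle by less than half a turn, then either this term already yields \eqref{eq:goal}, or $v$ is still ahead by less than half a turn after the next step.

\begin{lemma}\label{lem:step}
Let $u,v\in S^k$ be linked, let $1\le j\le k$, and suppose that
\[
w_{j-1}(v)-w_{j-1}(u)\equiv D\pmod2
\]
for some $0<D<1$. Write $e=\{w_{j-1}(v)\}-\{w_{j-1}(u)\}$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $v_j\to u_j$ and $e=D$;
\item[(ii)] $u_j\to v_j$ and $e=D-1$;
\item[(iii)] $w_j(v)-w_j(u)\equiv D'\pmod2$ for some $D'$ with $D'\ge\lambda D$ and $1-D'\ge\lambda(1-D)$.
\end{enumerate}
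\end{lemma}

\begin{proof}
Since $e\in(-1,1)$ and $e\equiv D\pmod 1$, there are two cases.

\medskip\noindent\textbf{Case I:} $e=D$.

If (i) fails, then $u_j=v_j$ or $u_j\to v_j$. By \eqref{eq:circular}, $\kappa(v_j)-\kappa(u_j)\equiv c\pmod1$ for some $c\in[0,\rho]$. By \eqref{eq:recursion}, the difference $w_j(v)-w_j(u)$ is congruent modulo $2$ to
\[
D'=D+2c-2\rho D=\lambda D+2c .
\]

\medskip\noindent\textbf{Case II:} $e=D-1$.

If (ii) fails, then $u_j=v_j$ or $v_j\to u_j$, so that $\kappa(v_j)-\kappa(u_j)\equiv-c\pmod1$ for some $c\in[0,\rho]$. This time \eqref{eq:recursion} gives
\[
D'=D-2c-2\rho(D-1)=\lambda D+2(\rho-c).
\]

\medskip
In both cases $\lambda D\le D'\le\lambda D+2\rho=1-\lambda(1-D)$, which is (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:heights}]
The circle $\RR/2\ZZ$ is the disjoint union of the arcs $[0,1)$ and $[1,2)$. One of them contains $w_k(u)$ for at least half of the words $u$, and we let $A$ be the set of these words. For $u\in A$ define
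\[
h_j(u)=\frac\beta2\,\{w_k(u)\}-\{w_{j-1}(u)\}.
\]
Since $0<\beta<1$, these values lie in $(-1,1)$.

Let $u,v\in A$ be distinct and linked, and let $i$ be the first index at which they differ. Without loss of generality $u_i\to v_i$. As $w_{i-1}(u)=w_{i-1}(v)$, we have
\[
w_i(v)-w_i(u)\equiv D_i\pmod 2,\qquad D_i=2\,d(\kappa(u_i),\kappa(v_i))\in[2\rho_0,2\rho]\subseteq[\gamma,1-\gamma].
\]
We apply Lemma \ref{lem:step} for $j=i+1,i+2,\dots,k$, and continue for as long as alternative (iii) holds. This produces numbers $D_j$ with $w_j(v)-w_j(u)\equiv D_j\pmod2$ and
\begin{equation}\label{eq:margin}
\min\{D_j,1-D_j\}\ge\gamma\lambda^{j-i}\ge\beta .
\end{equation}

Suppose first that the process stops at some index $j$. The term $\frac\beta2\{w_k\}$ changes the difference of two heights by less than $\beta/2$. Hence, using \eqref{eq:margin}, in alternative (i) we have
\[
v_j\to u_j\qquad\text{and}\qquad h_j(u)-h_j(v)\ge D_{j-1}-\frac\beta2\ge\frac\beta2,
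\]
and in alternative (ii) we have
\[
u_j\to v_j\qquad\text{and}\qquad h_j(v)-h_j(u)\ge1-D_{j-1}-\frac\beta2\ge\frac\beta2 .
\]
Either way \eqref{eq:goal} holds at the index $j$.

Otherwise we reach $D_k\in[\beta,1-\beta]$ (this includes the case $i=k$). The points $w_k(u)$ and $w_k(v)$ lie in the same one of the two arcs, so $\{w_k(v)\}-\{w_k(u)\}$ is congruent to $D_k$ modulo $2$. Since it lies in $(-1,1)$, it is equal to $D_k$. We now return to the index $i$. There $u_i\to v_i$ and $w_{i-1}(u)=w_{i-1}(v)$, and therefore
\[
h_i(v)-h_i(u)=\frac\beta2\,D_k\ge\frac{\beta^2}2,
\]
as required.
\end{proof}

\subsection{Orientable packings}

We next describe the packings to which Proposition \ref{prop:heights} applies. For $s\in\TT^n\times V(H)$ we write $x(s)\in\TT^n$ and $g(s)\in V(H)$ for its two components.

\begin{definition}\label{def:orientable}
An $a$-packing $S\subseteq\TT^n\times V(H)$ is \emph{orientable} if there exist a map $\kappa:S\to\TT$ and signs $\sigma=(\sigma_1,\dots,\sigma_n)\in\{-1,1\}^n$ such that every contact can be ordered as $(s,t)$ so that
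\[
0<d(\kappa(s),\kappa(t))<\frac12\qquad\text{and}\qquad x_i(t)-x_i(s)=\frac{\sigma_i}{a}\ \text{ in $\TT$ for some } i .
\]
\end{definition}

For an orientable packing we write $s\to t$ if $\{s,t\}$ is a contact that is ordered in this way. As $S$ is finite, \eqref{eq:circular} holds for some $0<\rho_0\le\rho<\frac12$, and we define $\lambda$ and $\gamma$ as before. If $a>2$, we can also fix a number $0<\mu\le\frac12-\frac1a$ such that
\begin{equation}\label{eq:mu}
\|x(s)-x(t)\|\ge\frac1a+\mu
\end{equation}
whenever $s\ne t$ do not form a contact and $g(s)$, $g(t)$ are equal or adjacent.

\begin{proposition}\label{prop:main}
Let $a>2$ and let $S\subseteq\TT^n\times V(H)$ be an orientable $a$-packing. For $k\ge1$ define $b_k\in[2,a)$ by
\[
\frac1{b_k}=\frac1a+\frac{\mu}{8}\,\gamma^2\lambda^{2k-2}.
\]
Then $P(b_k,nk,H^{\boxtimes k})\ge\frac12|S|^k$. In particular, if $H$ has a single vertex then $\theta(a^-)\ge|S|^{1/n}$.
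\end{proposition}

\begin{proof}
Let $A$, $h_1,\dots,h_k$ and $\beta$ be as in Proposition \ref{prop:heights}. For $u\in A$ define $y(u)=(y^1(u),\dots,y^k(u))\in(\TT^n)^k$ by
\[
y^j(u)=x(u_j)+\frac\mu4\,h_j(u)\,\sigma,
\]
and let $g(u)=(g(u_1),\dots,g(u_k))$. Fix distinct $u,v\in A$ for which $g(u)$ and $g(v)$ are equal or adjacent in $H^{\boxtimes k}$. We claim that $\|y(u)-y(v)\|\ge1/b_k$. Observe that for every $j$,
\begin{equation}\label{eq:small}
\frac\mu4\,|h_j(v)-h_j(u)|<\frac\mu2 .
\end{equation}

If $u$ and $v$ are not linked, then for some $j$ the points $u_j$ and $v_j$ are distinct and do not form a contact. By \eqref{eq:mu} and \eqref{eq:small},
\[
\|y^j(u)-y^j(v)\|\ge\frac1a+\frac\mu2\ge\frac1{b_k}.
\]

If $u$ and $v$ are linked, we may assume that \eqref{eq:goal} holds for some $j$. By Definition \ref{def:orientable} there is an index $i$ with $x_i(v_j)-x_i(u_j)=\sigma_i/a$, and so
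\[
y_i^j(v)-y_i^j(u)=\sigma_i\,\delta,\qquad\text{where}\quad \delta=\frac1a+\frac\mu4\big(h_j(v)-h_j(u)\big).
\]
By \eqref{eq:goal} we have $\delta\ge\frac1a+\frac{\mu\beta^2}8=\frac1{b_k}$, and by \eqref{eq:small} we have $\delta\le\frac1a+\frac\mu2\le\frac12$. Hence $\|y_i^j(v)-y_i^j(u)\|=\delta\ge1/b_k$.

This proves the claim. It follows that the points $(y(u),g(u))$, $u\in A$, are distinct and form a $b_k$-packing. Finally, if $H$ has a single vertex then
\[
\theta(a^-)\ge\theta(b_k)\ge2^{-1/(nk)}|S|^{1/n}
\]
for every $k$, and we let $k\to\infty$.
\end{proof}

\begin{remark}
For an integer $m\ge3$ the $m$-packing $\frac1m\ZZ/\ZZ\subseteq\TT$ is orientable, with $\kappa(s)=s$ and $\sigma=1$. Proposition \ref{prop:main} thus recovers the theorem $\theta(m^-)=m$ of Polak and Schrijver. For $m=2$ we would need $\rho=\frac12$, and the argument breaks down, as it must.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

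It remains to check that the relevant packings are orientable.

\subsection{The pentagon}

\begin{proof}[Proof of Theorem \ref{thm:pentagon}]
Consider Shannon's packing
\[
S=\Big\{s_t=\Big(\frac t5,\frac{2t}5\Big):t\in\ZZ/5\ZZ\Big\}\subseteq\TT^2 .
\]
Every pair of its points can be written as $(s_t,s_{t+1})$ or as $(s_t,s_{t+2})$, and
\[
s_{t+1}-s_t=\Big(\frac15,\frac25\Big),\qquad s_{t+2}-s_t=\Big(\frac25,-\frac15\Big).
\]
So $S$ is a $5/2$-packing in which every pair is a contact. It is orientable, with $\kappa(s_t)=t/5$ and $\sigma=(1,1)$. We may take $\rho_0=\frac15$, $\rho=\frac25$ and $\mu=\frac1{10}$, which gives $\lambda=\gamma=\frac15$. By Proposition \ref{prop:main},
\[
P(b_k,2k)\ge\frac{5^k}2,\qquad\text{where}\quad\frac1{b_k}=\frac25+\frac1{80\cdot25^k}.
\]
If $b=\frac52-\epsilon\ge2$ with $\epsilon\geq0$, then $\frac1b-\frac25=\frac{2\epsilon}{5b}\le\frac\epsilon5$. Therefore $b\ge b_k$ as soon as $\epsilon\le\frac1{16\cdot25^k}$, and the bound on $\alpha(E_{p/q}^{\boxtimes2k})$ follows from Fact \ref{fact:equiv}.

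Given $0<\epsilon\le\frac1{400}$, take $k=\lfloor\log_{25}\frac1{16\epsilon}\rfloor\ge1$. Then
\[
\theta\Big(\frac52-\epsilon\Big)\ge2^{-1/(2k)}\sqrt5\ge\sqrt5\Big(1-\frac{\ln2}{2k}\Big),
\]
which is the stated lower bound. The upper bound follows from \eqref{eq:lovasz} and monotonicity. Thus $\theta$ is continuous from the left at $5/2$, and Lemma \ref{lem:right} shows that it is continuous from the right.
\end{proof}

\subsection{Cyclic packings}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
The subgroup $S=\{t(v_1,\dots,v_n)/N:t\in\ZZ\}$ of $\TT^n$ is an $a$-packing of size $N$, and every coordinate function is injective on $S$. Hence for each $i$ there is at most one $z^i\in S$ with
\[
z^i_i=\frac1a\qquad\text{and}\qquad\|z^i\|=\frac1a .
\]
If $z^i$ exists, then its first coordinate is non-zero by injectivity, and $\|z^i_1\|\le\frac1a$. We choose $\sigma_i$ so that $d(0,\sigma_iz_1^i)\in(0,\frac1a]$. If $z^i$ does not exist we set $\sigma_i=1$.

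The difference of two points that form a contact is an element of $S$ of norm $1/a$, so it equals $\pm z^i$ for some $i$. Order the two points as $(s,t)$ with $t-s=\sigma_iz^i$. Then $t_i-s_i=\sigma_i/a$ and $0<d(s_1,t_1)\le\frac1a<\frac12$. Thus $S$ is orientable with $\kappa(s)=s_1$, and Proposition \ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
For an integer $a$ this is the case $n=1$, $N=a$ of Theorem \ref{thm:cyclic}, so assume that $a\notin\ZZ$. Let $m=\lfloor a\rfloor$ and $N=\lfloor am\rfloor\ge m^2$, and consider
\[
S=\Big\{s_t=\Big(\frac tN,\frac{mt}N\Big):t\in\ZZ/N\ZZ\Big\}.
\]
If $m\le t\le N/2$ then $\|t/N\|\ge m/N$. If $1\le t\le m-1$ then $m\le mt\le N-m$, so that $\|mt/N\|\ge m/N$. Hence $S$ is an $N/m$-packing of size $N$, and we are done if $N/m<a$.

Otherwise $N=am>m^2$. Suppose that $1\le t\le N/2$ and $\|s_t\|=m/N$. The first coordinate shows that $t\le m$. If $2\le t\le m-1$ then $m<mt<N-m$, which is impossible, and so $t\in\{1,m\}$. The second coordinate of $s_1$ and the first coordinate of $s_m$ are both equal to $1/a$. Since $m/N=1/a<\frac12$, the packing is orientable with $\kappa(s_t)=t/N$ and $\sigma=(1,1)$, and Proposition \ref{prop:main} applies.
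\end{proof}

\subsection{Products with an arbitrary graph}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Fact \ref{fact:equiv} the quantity $\Theta(E_b\boxtimes H)$ depends only on the value of $b$ and is non-decreasing, so the limit exists. Write $a=p/q$ in lowest terms. Then $p\ge3$, and there is an integer $r$ with $rq\equiv1\pmod p$. Let $I$ be a maximum independent set in $E_{p/q}\boxtimes H$, and consider the $a$-packing
\[
S=\{(x/p,g):(x,g)\in I\}\subseteq\TT\times V(H).
\]
Define $\kappa(x/p,g)=rx/p$. Every contact can be ordered so that $x$ increases by $q$ modulo $p$, and then $\kappa$ increases by $\frac1p<\frac12$. Thus $S$ is orientable with $\sigma=1$. By Proposition \ref{prop:main} and Fact \ref{fact:equiv}, for every $k$ and every rational $b\in[b_k,a)$,
\[
\Theta(E_b\boxtimes H)\ge P(b,k,H^{\boxtimes k})^{1/k}\ge2^{-1/k}\,|I| .
\]
Letting $k\to\infty$ completes the proof.
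\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complement}]
Let $G=E_{p/q}$. The diagonal is an independent set of size $p$ in $G\boxtimes\overline G$, so the limit is at least $p$ by Theorem \ref{thm:product}. By monotonicity it is at most $\Theta(G\boxtimes\overline G)$. Finally, Lov\'asz \cite{Lovasz} proved that $\Theta(G\boxtimes\overline G)=|V(G)|$ for every vertex-transitive graph $G$.
\end{proof}

\section{The remaining rational points}\label{sec:open}

We have not proved that $\theta$ is continuous on all of $(2,\infty)$. By Proposition \ref{prop:main} and Lemma \ref{lem:right}, it is continuous at a rational point $a>2$ provided that
\[
\theta(a)=\sup\big\{|S|^{1/n}:\ n\ge1,\ S\subseteq\TT^n\text{ is an orientable $a$-packing}\big\}.
\]
We do not know whether this equality holds at any rational point other than $5/2$ and the integers.

Theorem \ref{thm:product} does not imply the general case. It removes the contacts in one coordinate of a packing, but in doing so it multiplies the number of remaining coordinates by $k$. To treat all the coordinates together we needed a single map $\kappa$ that increases along every contact, and there is no apparent reason for an arbitrary packing to admit one.

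Finally, in \cite{dBBZ} the continuity problem is considered not only for $\Theta$ but for every point of the asymptotic spectrum of graphs. Our construction displaces the points of an independent set, and not all the vertices of $C_5^{\boxtimes n}$. It therefore leaves this stronger question open, even at $5/2$.

\begin{thebibliography}{99}

\bibitem{BMRRST}
L.~D. Baumert, R.~J. McEliece, E.~Rodemich, H.~C. Rumsey, Jr., R.~Stanley and H.~Taylor, \emph{A combinatorial packing problem}, in: Computers in Algebra and Number Theory, SIAM--AMS Proc., vol.~IV, Amer. Math. Soc., 1971, 97--108.

\bibitem{dBBZ}
D.~de Boer, P.~Buys and J.~Zuiddam, \emph{The asymptotic spectrum distance, graph limits, and the Shannon capacity}, arXiv:2404.16763.

\bibitem{Bohman}
T.~Bohman, \emph{A limit theorem for the Shannon capacities of odd cycles I}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3559--3569.

\bibitem{BH}
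T.~Bohman and R.~Holzman, \emph{A nontrivial lower bound on the Shannon capacities of the complements of odd cycles}, IEEE Trans. Inform. Theory \textbf{49} (2003), 721--722.

\bibitem{BPZ}
P.~Buys, S.~Polak and J.~Zuiddam, \emph{Lean-verified lower bounds for the Shannon capacity of odd cycles}, arXiv:2607.29681.

\bibitem{Hales}
R.~S. Hales, \emph{Numerical invariants and the strong product of graphs}, J. Combin. Theory Ser. B \textbf{15} (1973), 146--155.

\bibitem{IRCR}
N.~Itty, C.~D. Rosin, C.~Carstensen and D.~Reichman, \emph{Improved lower bounds for the Shannon capacity of odd cycles}, arXiv:2607.21517.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

\bibitem{Polak}
S.~C. Polak, \emph{New methods in coding theory: error-correcting codes and the Shannon capacity}, Ph.D. thesis, University of Amsterdam, 2019.

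\bibitem{PS}
S.~C. Polak and A.~Schrijver, \emph{New lower bound on the Shannon capacity of $C_7$ from circular graphs}, Inform. Process. Lett. \textbf{143} (2019), 37--40.

\bibitem{RSS}
L.~Rotem, A.~Schejter and B.~A. Slomka, \emph{The complex illumination problem}, arXiv:2410.12021.

\bibitem{Shannon}
C.~E. Shannon, \emph{The zero error capacity of a noisy channel}, IRE Trans. Inform. Theory \textbf{2} (1956), no.~3, 8--19.

\bibitem{Zhu}
D.~G. Zhu, \emph{An improved lower bound on the Shannon capacities of complements of odd cycles}, arXiv:2402.10025.

\end{thebibliography}
\end{document}
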